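# Exact Optimality of Linear Policies in Infinite-Horizon and Mean-Field Teams with Nonclassical Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear quadratic Gaussian (LQG) teams over all measurable decentralized policies. For time-invariant partially nested teams with arbitrary delay and sparsity patterns, we show that a finite-dimensional linear time-invariant policy minimizes the average cost whenever that cost can be made finite. This answers a question of Sanjari and Yüksel. We then show that, under nondegenerate noise, a linear time-invariant policy is exactly optimal for every sufficiently close system, although such systems are in general nonclassical. Finally, we consider mean-field teams with coupled dynamics, small or no common noise, and purely local measurements. For every sufficiently large finite population, a symmetric linear policy is exactly optimal. On a finite horizon this holds for any coupling strength. For the average cost it holds under a stability condition that cannot be dropped. The main tool is a dimension-free bound on what a team can gain by signaling.

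## I. Introduction

In a team problem, several decision makers (DMs) minimize one expected cost, each on the basis of its own observations. The information structure is *partially nested* if a DM whose observations are affected by an action also knows the observations on which that action was based. Otherwise it is *nonclassical*, and actions can be used to signal.

For LQG teams with finitely many decisions, Radner [3] proved that linear policies are optimal when observations do not depend on actions. Ho and Chu [4] extended this to partially nested teams. Witsenhausen [5] showed that it can fail under nonclassical information. Sanjari and Yüksel [1] developed the static convex theory for infinitely many decisions. They had two aims: global optimality in strictly decentralized mean-field teams, and a complete theory of average cost partially nested teams. This paper pursues both aims for dynamic LQG teams, including nonconvex ones.

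**Connections with the literature on partially nested teams.** Optimization over stabilizing linear time-invariant (LTI) controllers is convex under quadratic invariance [6], [7], and state-space solutions are known for important patterns [8], [9]. Whether an LTI policy is in general average cost optimal among all policies is posed in [1]. The question is stated again as open in [2], which settles a symmetric class.

**Connections with the literature on nonclassical teams.** Nonlinear policies can beat linear ones by an unbounded factor in average cost problems [10]. For weakly coupled two-agent teams, Srikant and Başar [11] constructed approximations of every order in the coupling parameter. Exact linear optimality is known for two-stage problems with special costs [12]. Recently Lu and Li [13] determined its exact region in Witsenhausen's scalar two-stage problem, using transport and entropy inequalities. Our conditions are not sharp, but they cover any number of DMs and infinitely many stages.

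**Connections with the literature on mean-field teams.** Local symmetric policies are known to be asymptotically optimal as the population grows [14]–[16]. Exact finite-population results assume that the mean field is shared [17], that the dynamics are uncoupled [2], or that controls are adapted to each DM's own driving noise [18]. Each of these assumptions removes signaling. To our knowledge, the exact structure of the optimum has not been determined when DMs see only their own outputs of a coupled system.

**Contributions.**

(i) We bound the value of signaling, with a constant independent of the horizon and the dimension (Theorem 1).

(ii) We solve the average cost partially nested problem, allowing unstable plants and degenerate noise (Theorem 2).

(iii) We show that exact LTI optimality holds on a neighborhood of each such team with nondegenerate noise (Theorem 3).

(iv) We prove exact optimality of symmetric linear policies in large, strictly decentralized mean-field teams, and identify their limit (Theorems 4 and 5).

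Several ingredients are borrowed. The relation between drift and relative entropy goes back to Föllmer and underlies a proof of Talagrand's transport inequality; see [19]. Averaging over time shifts is a standard device [20]. So are the use of closed-loop responses as design variables [21] and the decomposition into mean and deviations [17].

Section II states the problems. Section III treats average cost teams, and Section IV treats mean-field teams. Section V gives examples, and Section VI concludes.

## II. Problem Formulation

### A. Preliminaries

Signals vanish for $t<0$, and $\lambda$ denotes the unit delay. For a series $G=\sum_kG_k\lambda^k$ with real matrix coefficients, put
$$\|G\|=\sum_k\|G_k\|_{\rm op},\quad \|G\|_2^2=\sum_k\|G_k\|_F^2,\quad G^*=\sum_kG_k^\top\lambda^{-k},\quad [G]_+=\sum_{k\ge0}G_k\lambda^k .$$
The series is *causal* if $G=[G]_+$. A causal series acts on signals by convolution, whether or not it converges.

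Let $\mathcal W$ be the algebra of series with $\|G\|<\infty$, and $\mathcal W_+$ its causal part. Let $\mathcal H^2$ be the space of causal series with $\|G\|_2<\infty$. A rational function is *stable* if it has no pole in $|\lambda|\le1$. Rational elements of $\mathcal H^2$ are stable, and hence lie in $\mathcal W_+$. The Moore–Penrose inverse of a matrix $E$ is $E^+$.

The noise $w=(w_t)$ is an i.i.d. sequence of standard Gaussian vectors. A signal $\varphi$ is *adapted to* a signal $a$ if $\varphi_t$ is a Borel function of $a_0,\dots,a_t$. A signal $h$ is *predictable* if $h_t$ is a Borel function of $w_0,\dots,w_{t-1}$. Write
$$\langle a,b\rangle_T=\mathbb E\sum_{t<T}a_t^\top b_t,\qquad |a|_T^2=\langle a,a\rangle_T .$$

On the horizon $T$, a series $G\in\mathcal W$ acts through the matrix $G_{[T]}=(G_{t-s})_{0\le s,t<T}$, whose operator norm is at most $\|G\|$. For $G,H\in\mathcal W$,
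$$\|(GH)_{[T]}-G_{[T]}H_{[T]}\|_F=o(\sqrt T).\tag{1}$$
Indeed, for Laurent polynomials the difference has bounded rank and norm, and the general case follows by approximation. By Cauchy–Schwarz,
$$\langle Hw,G\varphi\rangle_T=\langle (G^*H)w,\varphi\rangle_T+o(\sqrt T)\,|\varphi|_T .\tag{2}$$

We use three standard facts.

- **Smith form** [22]. A polynomial matrix equals $U\operatorname{diag}(\Sigma,0)V$, where $U,V$ and their inverses are polynomial, and $\Sigma$ is diagonal with nonzero polynomial diagonal entries.
- **Spectral factorization** [23]. If a real polynomial matrix $G$ has full column rank on $|\lambda|=1$, then $G^*G=\Omega^*\Omega$ for a square real polynomial $\Omega$ with stable inverse.
- **Entropy inequality** [24]. If $f$ is $\mu$-integrable, then $\int f\,d\mu\le{\rm KL}(\mu\|\pi)+\log\int e^f d\pi$.

### B. Problem statement

$(\mathcal P)$ Finitely many DMs control the system
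$$x_t=Ax_{t-1}+Bu_{t-1}+Ew_t,\qquad y_t=Cx_t+Fw_t,\tag{3}$$
where $Bu=\sum_iB_iu^i$. Let $C_k$ be the $k$th row of $C$. Delays $\tau_{ik}\in\{0,1,\dots,\infty\}$ are given. A policy $\gamma$ chooses $u^i_t$ as a Borel function of the measurements $y^k_s$ indexed by
$$\mathcal I^i_t=\{(k,s):0\le s\le t-\tau_{ik}\}.$$
With $z=(x,u)$ and $M=\operatorname{diag}(M_x,M_u)$, the costs are
$$J_T(\gamma)=\tfrac1T|M^{1/2}z|_T^2,\qquad J(\gamma)=\limsup_{T\to\infty}J_T(\gamma),\qquad J_T^*=\inf_\gamma J_T(\gamma).$$

Let $\mathcal S$ be the set of causal series whose $(i,k)$ block is divisible by $\lambda^{\tau_{ik}}$, and is zero if $\tau_{ik}=\infty$. An *LTI policy* is $u=Ky$ with $K\in\mathcal S$.

$(\mathcal P_N)$ For $i=1,\dots,N$, with bars denoting averages over $i$, let
$$\begin{aligned}x^i_t&=A_0x^i_{t-1}+B_0u^i_{t-1}+(A_1-A_0)\bar x_{t-1}+(B_1-B_0)\bar u_{t-1}+E(w^i_t+\sigma w^0_t),\\ y^i_t&=C_0x^i_t+(C_1-C_0)\bar x_t+F(w^i_t+\sigma w^0_t).\end{aligned}$$
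Here $w=(w^0,\dots,w^N)$, and the matrix $\sigma$ is the intensity of the common noise. DM $i$ observes only $y^i_0,\dots,y^i_t$. The stage cost is
$$\frac1N\sum_i(z^i_t-\bar z_t)^\top M_0(z^i_t-\bar z_t)+\bar z_t^\top M_1\bar z_t .$$
Its expected average over $T$ stages is $J_{N,T}$, and $J_N=\limsup_TJ_{N,T}$.

$(\mathcal P_\infty)$ Minimize $\limsup_NJ_N(\gamma^1,\dots,\gamma^N)$ over sequences $(\gamma^1,\gamma^2,\dots)$ of local policies.

All lower bounds and $o(\cdot)$ terms below are uniform over policies. By conditioning on the random seed, they also hold for policies with private or common randomization.

**Assumption 1.**

(A1) $M_u>0$, $M_x\ge0$, and $(M_x^{1/2},A)$ is detectable.

(A2) $EE^\top>0$ and $EF^\top=0$.

Put $D=[\,I-\lambda A,\ -\lambda B\,]$, so that the dynamics read $Dz=Ew$. Under (A1), choose $G$ such that $A-GM_x^{1/2}$ is Schur stable. The identity
$$\big(I-\lambda(A-GM_x^{1/2})\big)x=Dz+\lambda Bu+\lambda GM_x^{1/2}x$$
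shows that $z\mapsto(M^{1/2}z,Dz)$ has a stable rational left inverse. In particular,
$$|z|_T\le c_1\big(|M^{1/2}z|_T+|Dz|_T\big),\tag{4}$$
with $c_1$ independent of $T$. Under (A2) we have $EE^+=I$, $FE^+=0$ and $EF^+=0$.

## III. Optimal Policies for Average Cost Teams

### A. A bound on the value of signaling

At a stationary linear policy, the gradient of the cost is a Gaussian vector $Rw$, and each DM's component is independent of that DM's information. In a static team it is therefore orthogonal to every deviation. In a dynamic team, deviations change the information. The next theorem bounds the resulting correlation whenever the change can be written as a predictable shift of the noise.

**Theorem 1.** *Let $\mathcal V_0\subset\dots\subset\mathcal V_{T-1}$ be subspaces of the space of noise paths $(w_0,\dots,w_{T-1})$. Let $R$ be a matrix whose $t$th block row $R_t$ annihilates $\mathcal V_t$. Let $h$ be predictable, and let $\varphi_t$ be a Borel function of the orthogonal projection of $w+h$ onto $\mathcal V_t$. If $h$ and $\varphi$ are square integrable, then*
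$$|\langle Rw,\varphi\rangle_T|\le2\|R\|_{\rm op}\,|h|_T\,|\varphi|_T .$$

*Proof.* We compute the relative entropy of $w'=w+h$ in the order of time, and use it in the order given by the subspaces. Let $\pi$ be the law of $w$.

**(Step 1):** The past of $w'$ determines the past of $w$ recursively. Given that past, $w'_t$ has law $\mathcal N(h_t,I)$. The chain rule gives ${\rm KL}({\rm Law}(w')\|\pi)=\frac12|h|_T^2$.

**(Step 2):** Write $R^\top\varphi=\psi(w')$ and take an orthonormal basis in which each $\mathcal V_t$ is spanned by an initial segment. The vector $R_t^\top\varphi_t$ is orthogonal to $\mathcal V_t$ and depends only on coordinates in $\mathcal V_t$. Hence the $k$th coordinate of $\psi(\omega)$ depends only on the first $k-1$ coordinates of $\omega$. Integrating the coordinates from last to first gives
$$\int\exp\Big(\alpha\,\omega^\top\psi(\omega)-\tfrac{\alpha^2}2|\psi(\omega)|^2\Big)\pi(d\omega)=1,\qquad\alpha\in\mathbb R .$$

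**(Step 3):** By the entropy inequality,
$$\alpha\langle w',\psi(w')\rangle_T\le\tfrac12|h|_T^2+\tfrac{\alpha^2}2|\psi(w')|_T^2$$
for every real $\alpha$. Thus $|\langle w',\psi(w')\rangle_T|\le|h|_T|\psi(w')|_T$. Since $\langle Rw,\varphi\rangle_T=\langle w'-h,\psi(w')\rangle_T$, Cauchy–Schwarz completes the proof. ∎

We also need a time-invariant form.

**Lemma 1.** *Let $R\in\mathcal W$, let $H,H^\dagger\in\mathcal W_+$ satisfy $HH^\dagger=I$, and let $\Lambda=\operatorname{diag}(\lambda^{m_j})$ with $m_j\ge0$. Suppose $[R(\Lambda H)^*]_+=0$. If $h$ is predictable, $\varphi$ is adapted to $\Lambda H(w+h)$, and both are square integrable, then*
$$|\langle Rw,\varphi\rangle_T|\le\Big(2\|R\|\big(1+\|H\|\|H^\dagger\|\big)|h|_T+o(\sqrt T)\Big)|\varphi|_T .$$
*The $o(\sqrt T)$ term does not depend on $h$ or $\varphi$.*

*Proof.* Let $\mathcal V_t$ be spanned by the rows of $H_{[T]}$ with coordinate $j$ and time $s\le t-m_j$. In $R_{[T]}H_{[T]}^\top$, keep the entries with row time $t$ and column $(j,s)$ such that $s\le t-m_j$. Set the others to zero, and call the result $W$.

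The retained entries vanish in $(RH^*)_{[T]}$, so $\|W\|_F=o(\sqrt T)$ by (1). Block $(t,s)$ of $W$ has norm at most $\sum_r\|R_{t-r}\|_{\rm op}\|H_{s-r}\|_{\rm op}$. Schur's test therefore gives $\|W\|_{\rm op}\le\|R\|\|H\|$.

Put $\hat R=R_{[T]}-W(H^\dagger_{[T]})^\top$. Then $\hat RH_{[T]}^\top=R_{[T]}H_{[T]}^\top-W$, so $\hat R_t$ annihilates $\mathcal V_t$. Apply Theorem 1 to $\hat R$, and Cauchy–Schwarz to $R_{[T]}-\hat R$. ∎

### B. Partially nested teams

**Definition 1.** Problem $(\mathcal P)$ is *partially nested* if
$$\tau_{il}\le\tau_{ik}+m+\tau_{jl}\quad\text{for all }i,l,\text{ whenever }m\ge1\text{ and }C_kA^{m-1}B_j\ne0.\tag{5}$$

Put $P=\lambda C(I-\lambda A)^{-1}B$ and $Y=C(I-\lambda A)^{-1}E+F$, so that $y=Pu+Yw$. Condition (5) implies $\mathcal SP\mathcal S\subset\mathcal S$.

Let $\mathcal M_i$ be the set of combinations, with causal series as coefficients, of the rows $\lambda^{\tau_{ik}}Y_k$ with $\tau_{ik}<\infty$. Multiply these rows by $\det(I-\lambda A)$, take the Smith form, and discard scalar factors that are nonzero at $\lambda=0$. This shows that $\mathcal M_i$ is also generated by the $\rho_i$ rows of a matrix
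$$O_i=\Lambda_iH_i .$$
Here $\Lambda_i$ is a diagonal matrix of delays, and $H_i$ is polynomial with a polynomial right inverse $H_i^\dagger$. The two sets of generators are causal rational combinations of each other. With $O_i^\dagger=H_i^\dagger\Lambda_i^*$, a causal row $f$ satisfies
$$f\in\mathcal M_i\iff fO_i^\dagger\text{ is causal and }fO_i^\dagger O_i=f.\tag{6}$$

Define
$$Z_iz=\big(u^i,(\lambda^{\tau_{ik}}C_kx)_{k:\tau_{ik}<\infty}\big).$$
Let $\mathcal A$ be the affine space of causal series $\Phi=(X,U)$ such that $D\Phi=E$ and, for each $i$, the rows of the block $U_i$ lie in $\mathcal M_i$. The next lemma is the reduction of Ho and Chu [4] in this notation.

**Lemma 2.** *Assume (5), and let (3) be driven by an arbitrary signal $\tilde w$ in place of $w$.*

*(a) Under any policy, $u^i$ is adapted to $O_i\tilde w$.*

*(b) Let $\zeta=(\xi,v)$ satisfy $D\zeta=0$. If each $v^j$ is adapted to $O_j\tilde w$, then each $Z_i\zeta$ is adapted to $O_i\tilde w$. Likewise, if $\Phi$ is causal, $D\Phi=0$, and the rows of each $U_j$ lie in $\mathcal M_j$, then the rows of each $Z_i\Phi$ lie in $\mathcal M_i$.*

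*(c) For each $\Phi\in\mathcal A$ there is $K\in\mathcal S$, rational if $\Phi$ is, for which $u=Ky$ gives $z=\Phi\tilde w$.*

*Proof.* Put $\eta=y-Pu=Y\tilde w$. The history of $O_i\tilde w$ up to time $t$ carries the same information as $\eta$ restricted to $\mathcal I^i_t$.

Suppose that $(k,s)\in\mathcal I^i_t$ and that $u^j_r$ enters $(Pu)^k_s$. Then $r<s$, and (5) gives $\mathcal I^j_r\subset\mathcal I^i_t$. By induction on $s$, each $y^k_s$ with $(k,s)\in\mathcal I^i_t$ is a function of $\eta$ on $\mathcal I^i_t$. This proves (a).

Part (b) follows from (5) in the same way, because $C\xi=Pv$ and $CX=PU$.

For (c), write $U=QY$ with $Q\in\mathcal S$. By (6), $Q$ can be taken rational if $U$ is. Then
$$K=(I+QP)^{-1}Q=\sum_{n\ge0}(-QP)^nQ\in\mathcal S,$$
and $u=Ky$ is equivalent to $u=Q\eta=U\tilde w$. ∎

We now parametrize $\mathcal A$, assuming (A1) and (5). Identify matrices with the vectors of their entries. Then
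$$\Pi(\Phi,q)=\big(D\Phi,\ (Z_i\Phi-q_iO_i)_i\big)$$
defines a polynomial matrix $\Pi$. Write its Smith form as
$$\Pi=U_\Pi\operatorname{diag}(\Sigma,0)V,\qquad V=\begin{bmatrix}V_1\\V_2\end{bmatrix},\qquad V^{-1}=[\,W_1\ \ W_2\,],\tag{7}$$
where $V_1$ has as many rows as $\Sigma$. The causal solutions of $\Pi(\Phi,q)=0$ are the series $W_2\psi$ with $\psi$ causal.

Let $\mathcal K_0$ be the $\Phi$-component of $W_2$. By Lemma 2(b), the differences of elements of $\mathcal A$ are exactly the series $\mathcal K_0\psi$. Every solution has $q_i=Z_i\Phi O_i^\dagger$, so $\mathcal K_0$ has the Laurent polynomial left inverse
$$\mathcal L\Phi=V_2\big(\Phi,(Z_i\Phi O_i^\dagger)_i\big).$$
Since $D\mathcal K_0=0$, the left inverse behind (4) shows that $M^{1/2}\mathcal K_0$ has full column rank on the unit circle. Let $\Omega$ be its spectral factor, and put $\mathcal K=\mathcal K_0\Omega^{-1}$. Then $\mathcal K$ is stable and rational, and
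$$\mathcal K^*M\mathcal K=I.\tag{8}$$

**Theorem 2.** *Let $(\mathcal P)$ be partially nested and satisfy (A1). Suppose $\liminf_TJ_T^*<\infty$, which holds if some policy has finite average cost. Then there is a rational LTI policy $\hat K$ with a stable closed-loop response $\hat\Phi$ from $w$ to $z$, such that*
$$J(\hat K)=\min_\gamma J(\gamma)=\lim_{T\to\infty}J_T^* .$$

*Proof.* Put $\ell=\liminf_TJ^*_T$.

**(Step 1):** We find $\Phi\in\mathcal A\cap\mathcal H^2$ with $\|M^{1/2}\Phi\|_2^2\le\ell$. Choose horizons $T\to\infty$ and policies with $J_T\to\ell$. By (4), $|z|_T^2=O(T)$. Define
$$\Phi^{(t)}=\sum_{k=0}^t\mathbb E[z_tw_{t-k}^\top]\lambda^k,\qquad\bar\Phi_T=\frac1T\sum_{t<T}\Phi^{(t)} .$$
Bessel's inequality and convexity give $\|M^{1/2}\bar\Phi_T\|_2^2\le J_T$ and $\|\bar\Phi_T\|_2=O(1)$. Along a subsequence, $\bar\Phi_T$ converges coefficientwise to some $\Phi$. By Fatou's lemma, $\Phi\in\mathcal H^2$ and $\|M^{1/2}\Phi\|_2^2\le\ell$.

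Each $\|\Phi^{(t)}\|_2$ is $O(\sqrt T)$, so any bounded number of terms can be dropped from the average. The dynamics give
$$X^{(t)}_0=E,\qquad X^{(t)}_k=AX^{(t-1)}_{k-1}+BU^{(t-1)}_{k-1}\quad(1\le k\le t).$$
Hence $D\Phi=E$.

By Lemma 2(a), $u^i_t$ is a function of the Gaussian variables $(O_iw)_s$, $s\le t$. Its linear regression on $w$ is therefore a linear combination of these variables. So the rows of $U_i^{(t)}$ agree up to degree $t$ with elements of $\mathcal M_i$. By (6), membership in $\mathcal M_i$ is a family of linear equations, each involving finitely many coefficients. Each equation holds for $U_i^{(t)}$ once $t$ is large, and so it holds for $U_i$. Thus $\Phi\in\mathcal A$.

**(Step 2):** We show that the minimizer over $\mathcal A\cap\mathcal H^2$ is rational. The open-loop response $\Phi^o=((I-\lambda A)^{-1}E,0)$, expanded at $\lambda=0$, lies in $\mathcal A$. Hence $\Phi-\Phi^o=\mathcal K_0\psi$, where $\psi=\mathcal L(\Phi-\Phi^o)$ is causal. It follows that
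$$\Phi^p:=\Phi^o-\mathcal K_0[\mathcal L\Phi^o]_+=\Phi-\mathcal K_0[\mathcal L\Phi]_+ .$$
The first expression is rational and lies in $\mathcal A$. The second lies in $\mathcal H^2$. So $\Phi^p$ is stable, and $\mathcal A\cap\mathcal H^2=\Phi^p+\mathcal K\mathcal H^2$.

Put $\hat\Phi=\Phi^p-\mathcal K[\mathcal K^*M\Phi^p]_+$. It is stable and rational, and (8) gives
$$[\mathcal K^*M\hat\Phi]_+=0.\tag{9}$$
Therefore $\|M^{1/2}(\hat\Phi+\mathcal K\psi)\|_2^2=\|M^{1/2}\hat\Phi\|_2^2+\|\psi\|_2^2$ for $\psi\in\mathcal H^2$. In particular, $\|M^{1/2}\hat\Phi\|_2^2\le\ell$.

**(Step 3):** Let $\hat K$ realize $\hat\Phi$, as in Lemma 2(c). For every $T$,
$$J_T^*\le J_T(\hat K)\le\|M^{1/2}\hat\Phi\|_2^2\le\ell .$$
Thus $J_T^*\to\ell=J(\hat K)$. Every policy satisfies $J(\gamma)\ge\lim_TJ_T^*$, so $\hat K$ is optimal. ∎

### C. Nonclassical teams near a partially nested team

Condition (5) requires certain products $C_kA^{m-1}B_j$ to vanish exactly, so arbitrarily small perturbations can destroy it. We show that exact linear optimality survives such perturbations.

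**Theorem 3.** *Assume the hypotheses of Theorem 2 and (A2). There are $\varepsilon,c>0$ with the following property. Replace $(A,B,C)$ by any $(\tilde A,\tilde B,\tilde C)$ within distance $\varepsilon$ such that $\operatorname{range}(\tilde C-C)\subset\operatorname{range}F$. Keep the delays, noise matrices and cost. Then the new team has an LTI policy $K$, with closed-loop response in $\mathcal W_+$, such that for every policy $\gamma$,*
$$J_T(\gamma)\ge J_T(K)+\frac cT\,|z^\gamma-z^K|_T^2-o(1).\tag{10}$$
*Here $z^\gamma$ and $z^K$ are driven by the same noise. In particular, $K$ is average cost optimal, and $J_T^*\to J(K)$.*

If $FF^\top>0$, the range condition is automatic, and the theorem covers a full neighborhood of $(A,B,C)$.

The proof needs Lagrange multipliers that split a gradient among the DMs. The next lemma provides them even when $A$ has eigenvalues on or outside the unit circle.

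**Lemma 3.** *Under the hypotheses of Theorem 3, there is a constant $c_2$ such that every $\Gamma\in\mathcal W$ with $[\mathcal K^*\Gamma]_+=0$ has a decomposition in $\mathcal W$ of the form*
$$\Gamma=D^*p+\sum_iZ_i^*\Gamma_i+\Gamma_-,\qquad[\Gamma_-]_+=0,\quad[\Gamma_iO_i^*]_+=0,\quad\|\Gamma_i\|\le c_2\|\Gamma\|.$$

*Proof.* **(Step 1):** We show that $\Sigma$ in (7) is invertible at every $\mu$ with $|\mu|=1$. The state response of $\hat K$ satisfies
$$(I-\lambda A-\lambda B\hat KC)\hat X=E+\lambda B\hat KF.$$
By (A2), $X_w:=\hat XE^+$ equals $(I-\lambda A-\lambda B\hat KC)^{-1}$, and it is stable. Take $\lambda$ close to $\mu$ and not a pole of $\hat K$, and put $K'=(\lambda/\mu)\hat K(\lambda)$. Then
$$X_w(\lambda)(I-\mu A-\mu BK'C)=I+(\lambda-\mu)X_w(\lambda)A .$$
So $I-\mu A-\mu BK'C$ is invertible. Also, $K'_{ik}=0$ whenever $\tau_{ik}=\infty$.

On $\ker\Pi(\mu)$, consider the map $(X,U,q)\mapsto U-K'CX$. It is injective: if $U=K'CX$, then $D(\mu)\Phi=0$ forces $X=0$, and then $U=0$ and $q=0$. The rows of its $i$th block lie in the row space of $O_i(\mu)$. Therefore
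$$\dim\ker\Pi(\mu)\le r:=\sum_i\rho_i\dim u^i .$$

By Lemma 2(b) and (6), every choice $U_i=a_iO_i$ with polynomial $a_i$ extends to a rational solution of $\Pi(\Phi,q)=0$. So the kernel of $\Pi$ over the rational functions has dimension at least $r$. Hence $\Pi$ does not lose rank at $\mu$, and $\Sigma(\mu)$ is invertible.

**(Step 2):** By Step 1, $\Pi^\dagger=W_1[\,\Sigma^{-1}\ \ 0\,]U_\Pi^{-1}$, expanded on the unit circle, belongs to $\mathcal W$. Moreover, $I=\Pi^\dagger\Pi+W_2V_2$. For $g=(\Gamma,0)$ this gives
$$g=\Pi^*(\Pi^\dagger)^*g+V_2^*W_2^*g .$$
The series $W_2^*g=\Omega^*\mathcal K^*\Gamma$ contains only negative powers of $\lambda$, and hence so does the last term. Put $(p,(\Gamma_i)_i)=(\Pi^\dagger)^*g$. Since
$$\Pi^*(p,(\Gamma_i)_i)=\Big(D^*p+\sum_iZ_i^*\Gamma_i,\ (-\Gamma_iO_i^*)_i\Big),$$
the two components of the identity for $g$ give the claim. ∎

*Proof of Theorem 3.* The symbols $D,O_i,Z_i,\mathcal K$ always refer to the unperturbed system. Define
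$$\Delta z=\lambda E^+\big((\tilde A-A)x+(\tilde B-B)u\big)+F^+(\tilde C-C)x .$$
Then $\|\Delta\|=O(\varepsilon)$. The perturbed system is exactly the unperturbed system driven by $\tilde w=w+\Delta z$.

**(Step 1):** We construct a stationary linear policy. For small $\psi\in\mathcal W_+$, put
$$\Phi=\hat\Phi+\mathcal K\psi,\quad S=(I-\Delta\Phi)^{-1},\quad\tilde S=(I-\Phi\Delta)^{-1},\quad\Gamma=\tilde S^*M\Phi SS^* .$$
The inverses exist in $\mathcal W_+$ by Neumann series. The map $(\psi,\Delta)\mapsto[\mathcal K^*\Gamma]_+$ is smooth near $(0,0)$. By (8) and (9), it equals $\psi$ when $\Delta=0$. The implicit function theorem in $\mathcal W_+$ gives $\psi=O(\varepsilon)$ with $[\mathcal K^*\Gamma]_+=0$.

Fix this $\psi$, and let $K$ realize $\Phi$ as in Lemma 2(c). In the perturbed system, $K$ gives $z=\Phi\tilde w$ and $\tilde w=Sw$. Thus $z^K=\Phi Sw$.

**(Step 2):** We express any other policy as a shift of the noise. Let $J_T(\gamma)<\infty$, so that all signals are square integrable on $[0,T)$. Under $\gamma$, put $\zeta=(\xi,v)=z-\Phi\tilde w$ and $h=\Delta\zeta$. Then
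$$D\zeta=0,\qquad\tilde w=S(w+h),\qquad z^\gamma=\Phi Sw+\tilde S\zeta .$$
The signal $\zeta$ is adapted to $w$, and $\xi_t=A\xi_{t-1}+Bv_{t-1}$. Hence $h$ is predictable.

By Lemma 2(a), $v^i=u^i-U_i\tilde w$ is adapted to $O_i\tilde w$. By Lemma 2(b), $Z_i\zeta$ is adapted to
$$O_i\tilde w=\Lambda_i(H_iS)(w+h).$$

**(Step 3):** We compare the costs. We have
$$TJ_T(\gamma)=TJ_T(K)+|M^{1/2}\tilde S\zeta|_T^2+2\langle M\Phi Sw,\tilde S\zeta\rangle_T .\tag{11}$$
By (4) and $\|\tilde S-I\|=O(\varepsilon)$, the middle term is at least $c_0|\zeta|_T^2$. Here $c_0>0$ is independent of $T$ and of small $\varepsilon$.

Write $S^{-*}=(I-\Delta\Phi)^*$, so that $\tilde S^*M\Phi S=\Gamma S^{-*}$. By (2) and Lemma 3, the inner product in (11) equals
$$\langle(pS^{-*})w,D\zeta\rangle_T+\langle(\Gamma_-S^{-*})w,\zeta\rangle_T+\sum_i\langle(\Gamma_iS^{-*})w,Z_i\zeta\rangle_T+o(\sqrt T)|\zeta|_T .$$
The first term vanishes because $D\zeta=0$. The second vanishes because $\Gamma_-S^{-*}$ has only negative powers, so it pairs $\zeta_t$ with future noise.

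To the $i$th term of the sum, apply Lemma 1 with
$$R=\Gamma_iS^{-*},\qquad H=H_iS,\qquad H^\dagger=S^{-1}H_i^\dagger,\qquad\Lambda=\Lambda_i .$$
Its hypothesis holds because $R(\Lambda H)^*=\Gamma_iO_i^*$. The norms of $R$, $H$ and $H^\dagger$ stay bounded as $\varepsilon\to0$, and $|h|_T\le\|\Delta\||\zeta|_T$. Hence
$$TJ_T(\gamma)\ge TJ_T(K)+(c_0-O(\varepsilon))|\zeta|_T^2-o(\sqrt T)|\zeta|_T .$$
For small $\varepsilon$, the right side is at least $TJ_T(K)+\frac{c_0}2|\zeta|_T^2-o(T)$. Since $z^\gamma-z^K=\tilde S\zeta$, this proves (10). ∎

**Remark 1.** By (10), every optimal policy, and every sequence of finite-horizon optimal policies, satisfies $\frac1T|z^\gamma-z^K|_T^2\to0$. In this sense $K$ is unique and is the limit of the finite teams.

## IV. Exactly Optimal Policies for Mean-Field Teams

In Theorem 3, signaling is unprofitable because the shift $h$ is small. In $(\mathcal P_N)$ the population can move every observation by an amount of order one, so $h$ need not be small. We use instead that the relevant part of the gradient $R$ is small.

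### A. Symmetric linear policies

For $a=0,1$, let *plant $a$* be the single-DM system (3) with matrices $(A_a,B_a,C_a,E,F)$ and cost $M_a$. The deviations from the mean follow plant 0 with noise $w^i-\bar w$. The mean follows plant 1 with noise $\omega=\bar w+\sigma w^0$.

**Assumption 2.**

(A3) Both plants satisfy (A1) and (A2). The pair $(A_0,B_0)$ is stabilizable, $(C_0,A_0)$ is detectable, and $[\,C_0\ \ F\,]$ has full row rank.

(A4) The steady-state LQG controller of plant 0, given by (12) with $v=0$, also internally stabilizes plant 1.

Assumption (A3) allows exact observation of the local state. Neither assumption requires the two plants to be close.

Let $K_0$ and $L$ be the LQ and Kalman gains of plant 0, and consider the controller
$$\hat x_t=A_0(\hat x_{t-1}+Le_{t-1})+B_0u_{t-1},\quad e_t=y_t-C_0\hat x_t,\quad u_t=K_0(\hat x_t+Le_t)+v_t .\tag{12}$$
Connecting it to the two plants gives
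$$\begin{aligned}\text{plant 0:}\quad&z=\Phi_0w+G_0v,&&e=H_0w,\\ \text{plant 1:}\quad&z=\Phi_1w+G_1v,&&e=H_1w+\Psi v .\end{aligned}$$
Under (A3) and (A4), all these series lie in $\mathcal W_+$, and $\Psi$ has no constant term. We need two further properties.

First, for some $c_3>0$ and all $T$,
$$|M_a^{1/2}G_av|_T\ge c_3|v|_T,\qquad a=0,1.\tag{13}$$
Indeed, $A_0(I-LC_0)$ is Schur stable. So, without noise, (12) recovers $v$ from $(C_ax,u)$ by a stable filter. Now apply (4).

Second, $H_0$ has a polynomial right inverse $H_0^\dagger$. In plant 0, the error $\tilde x=x-\hat x$ obeys
$$\tilde x_t=A_0(\tilde x_{t-1}-Le_{t-1})+Ew_t,\qquad e_t=C_0\tilde x_t+Fw_t .$$
To produce a given signal $e$, put $(a_t,b_t)=[\,C_0\ \ F\,]^+e_t$ and take
$$w_t=E^+\big(a_t-A_0(a_{t-1}-Le_{t-1})\big)+F^+Fb_t .$$

Now substitute $v=Qe+\nu$, with $Q\in\mathcal W_+$ small, and regard $\nu$ as the new input. Then $H_0$ and $G_0^Q:=G_0$ are unchanged, and the other responses become
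$$\begin{gathered}\Phi_0^Q=\Phi_0+G_0QH_0,\qquad H_1^Q=(I-\Psi Q)^{-1}H_1,\qquad\Psi^Q=(I-\Psi Q)^{-1}\Psi,\\ \Phi_1^Q=\Phi_1+G_1QH_1^Q,\qquad G_1^Q=G_1(I+Q\Psi^Q).\end{gathered}$$
Put $R_a^Q=(G_a^Q)^*M_a\Phi_a^Q$.

The classical LQG completion of squares [25] states that
$$\|M_0^{1/2}\Phi_0^Q\|_2^2=\|M_0^{1/2}\Phi_0\|_2^2+\|\Xi^{1/2}Q\Upsilon^{1/2}\|_2^2 .$$
Here $\Upsilon>0$ is the innovation covariance, and $\Xi=M_{0,u}+B_0^\top P_0B_0>0$, with $P_0$ the stabilizing solution of the control Riccati equation. Differentiating in $Q$ gives
$$[R_0^QH_0^*]_+=\Xi Q\Upsilon .\tag{14}$$

For a constant symmetric matrix $\Theta$, consider the equation
$$\Xi Q\Upsilon+\big[R_1^Q\,\Theta\,(H_1^Q)^*\big]_+=0.\tag{15}$$
By the implicit function theorem, for small $\Theta$ it has a unique small solution $Q(\Theta)\in\mathcal W_+$. This solution is smooth in $\Theta$, and $Q(0)=0$. Define
$$\theta=\frac1N+\|\sigma\|_{\rm op}^2,\qquad\Theta_N=\frac{I+N\sigma\sigma^\top}{N-1},\qquad Q_N=Q(\Theta_N).$$
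For $N\ge2$ we have $\|\Theta_N\|\le2\theta$, so $\|Q_N\|=O(\theta)$. Let $\gamma_N^*$ be the symmetric policy in which every DM runs (12) on its own measurements, with $v^i=Q_Ne^i$.

### B. Optimality for finite populations

**Theorem 4.** *Assume (A3).*

*(a) If (A4) holds, there are $\theta_0,c>0$, depending only on the two plants, such that the following holds. Whenever $\theta\le\theta_0$, every policy $\gamma$ satisfies*
$$J_{N,T}(\gamma)\ge J_{N,T}(\gamma_N^*)+\frac c{NT}\sum_i|z^{i,\gamma}-z^{i,\gamma_N^*}|_T^2-o(1)\qquad(T\to\infty).\tag{16}$$
*Thus the symmetric LTI policy $\gamma_N^*$ is exactly average cost optimal for $(\mathcal P_N)$.*

*(b) For a fixed horizon $T$, (A4) is not needed. There are $\theta_0,c>0$, depending also on $T$, such that for $\theta\le\theta_0$ a symmetric linear time-varying policy satisfies (16) without the $o(1)$ term. It is the almost surely unique optimal policy.*

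*In particular, without common noise these conclusions hold for all sufficiently large $N$.*

*Proof.* We prove (a) first. Write $Q=Q_N$. Constants in $O(\cdot)$ do not depend on $N$, $\sigma$ or $T$. The $o(\sqrt T)$ terms may depend on $N$ and $\sigma$.

**(Step 1):** We expand the cost. Let $J_{N,T}(\gamma)<\infty$. Define $e^i$ and $v^i$ from $(y^i,u^i)$ by (12), and put $\nu^i=v^i-Qe^i$. The difference $y^i_t-e^i_t$ is a function of earlier values of $y^i$. So $y^i$ and $e^i$ carry the same information, and $\nu^i$ is adapted to $e^i$. By linearity,
$$\begin{gathered}z^i-\bar z=\Phi_0^Q(w^i-\bar w)+G_0(\nu^i-\bar\nu),\qquad\bar z=\Phi_1^Q\omega+G_1^Q\bar\nu,\\ e^i=H_0(w^i-\bar w)+H_1^Q\omega+\Psi^Q\bar\nu .\end{gathered}\tag{17}$$

Put
$$|\nu|_T^2=\sum_i|\nu^i|_T^2=\sum_i|\nu^i-\bar\nu|_T^2+N|\bar\nu|_T^2 .$$
For small $\theta$, (13) also holds for $G_1^Q$, with constant $c_3/2$. Using (2) and $\sum_i(w^i-\bar w)=0$, we obtain
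$$NT\big(J_{N,T}(\gamma)-J_{N,T}(\gamma_N^*)\big)\ge\frac{c_3^2}4|\nu|_T^2+2\sum_i\langle r^i,\nu^i\rangle_T-o(\sqrt T)|\nu|_T,\tag{18}$$
where $r^i=R_0^Q(w^i-\bar w)+R_1^Q\omega$. Split this gradient as $r^i=R_0^0(w^i-\bar w)+\mathsf R_iw$, with
$$\mathsf R_iw=(R_0^Q-R_0^0)(w^i-\bar w)+R_1^Q\omega .$$
The map $w\mapsto\omega$ has norm $\sqrt\theta$, and $\|R_0^Q-R_0^0\|=O(\theta)$. Hence $\|\mathsf R_i\|=O(\sqrt\theta)$.

**(Step 2):** We show that the first part of $r^i$ cannot be exploited even with pooled information. Since $\Psi^Q$ has no constant term, induction in (17) shows that every $\nu^i$ is adapted to $\big((H_0(w^j-\bar w))_j,\ \bar w,\ w^0\big)$.

Use as noise coordinates $N-1$ orthonormal contrasts of $w^1,\dots,w^N$, together with $\sqrt N\bar w$ and $w^0$. In these coordinates the pooled observation is the filter $\operatorname{diag}(H_0,\dots,H_0,I,I)$, which has a right inverse in $\mathcal W_+$. The signal $w^i-\bar w$ is a scalar combination of the contrasts, and $[R_0^0H_0^*]_+=0$ by (14). Lemma 1 with $h=0$ gives
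$$\langle R_0^0(w^i-\bar w),\nu^i\rangle_T=o(\sqrt T)|\nu^i|_T .$$

**(Step 3):** We bound the gain from signaling. Define $\mathsf H_iw=H_0(w^i-\bar w)+H_1^Q\omega$. The white noises $w^i-\bar w$ and $\omega$ are independent, with covariances $(1-\frac1N)I$ and $(1-\frac1N)\Theta_N$. By (14) and (15),
$$[\mathsf R_i\mathsf H_i^*]_+=\big(1-\tfrac1N\big)\Big(\Xi Q\Upsilon+[R_1^Q\Theta_N(H_1^Q)^*]_+\Big)=0 .$$

Composing $\mathsf H_i$ with $H_0^\dagger$, placed in the coordinate $w^i$, gives $I+\frac1N(H_1^Q-H_0)H_0^\dagger$. For small $\theta$ this is invertible in $\mathcal W_+$. So $\mathsf H_i$ has a right inverse $\mathsf H_i^\dagger\in\mathcal W_+$ of norm $O(1)$.

Put $h^i=\mathsf H_i^\dagger\Psi^Q\bar\nu$. This signal is predictable, and (17) reads $e^i=\mathsf H_i(w+h^i)$. Lemma 1 gives
$$|\langle\mathsf R_iw,\nu^i\rangle_T|\le\Big(O(\sqrt\theta)\,|\bar\nu|_T+o(\sqrt T)\Big)|\nu^i|_T .$$

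**(Step 4):** By Cauchy–Schwarz, $|\bar\nu|_T\sum_i|\nu^i|_T\le|\nu|_T^2$. So the right side of (18) is at least
$$\Big(\frac{c_3^2}4-O(\sqrt\theta)\Big)|\nu|_T^2-o(\sqrt T)|\nu|_T .$$
For small $\theta_0$, this is at least $\frac{c_3^2}8|\nu|_T^2-o(T)$. By (17), $\sum_i|z^{i,\gamma}-z^{i,\gamma_N^*}|_T^2=O(|\nu|_T^2)$. This proves (a).

**(Step 5):** For (b), use the finite-horizon LQ and Kalman gains in (12). Read $\mathcal W$ as the $T\times T$ block matrices with the operator norm, and $\mathcal W_+$ as the block lower triangular ones. Read $*$ as transposition, and $[\cdot]_+$ as the block lower triangular part.

All responses are now finite matrices, so no stability is needed. The matrix $\Psi$ is strictly block lower triangular, and $\Xi,\Upsilon$ are block diagonal and positive definite. Relations (13)–(15) and the construction of $H_0^\dagger$ hold as before, and (2) is exact. Steps 1–4 apply with Theorem 1 in place of Lemma 1, taking $\mathcal V_t$ to be the row space of the relevant observation matrix up to time $t$. No error terms arise. Any optimal policy therefore has $\nu=0$ almost surely. ∎

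### C. The infinite population as a limit

**Theorem 5.** *Assume (A3), (A4) and $\|\sigma\|_{\rm op}^2<\theta_0$. Let $\gamma_\infty^*$ be the symmetric policy with parameter $Q_\infty=Q(\sigma\sigma^\top)$. Then $\gamma_\infty^*$ is optimal for $(\mathcal P_\infty)$. Moreover,*
$$\|Q_N-Q_\infty\|=O(N^{-1}),\qquad J_N(\gamma_\infty^*)-\min_\gamma J_N(\gamma)=O(N^{-2}).$$

*Proof.* The first estimate follows from $\Theta_N-\sigma\sigma^\top=O(N^{-1})$ and the smoothness of $Q(\cdot)$.

The symmetric policy with parameter $Q$ has cost $(1-\frac1N)f(Q,\Theta_N)$, where
$$f(Q,\Theta)=\|M_0^{1/2}\Phi_0^Q\|_2^2+\|M_1^{1/2}\Phi_1^Q\Theta^{1/2}\|_2^2 .$$
This function is smooth in $Q$ and affine in $\Theta$. The derivative of $\Phi_1^Q$ in the direction $\dot Q$ is $G_1^Q\dot QH_1^Q$, so (15) says that $\partial_Qf=0$. Taylor's formula at $Q_N$ and Theorem 4 give the second estimate.

Consequently $J_N(\gamma)\ge J_N(\gamma_\infty^*)-O(N^{-2})$ for every $\gamma$. Taking the limit superior proves optimality for $(\mathcal P_\infty)$. ∎

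## V. Examples

### A. Example 1, Weakly coupled subsystems with delayed or no sharing

Let $A,B,C$ be block diagonal, with one stabilizable and detectable subsystem per DM. Each DM sees its own measurements at once and the others with delay $n\in\{2,3,\dots,\infty\}$. Let $M>0$, let (A2) hold, and let $FF^\top>0$. The cost and the noises may couple the subsystems arbitrarily.

This team is partially nested and has finite optimal cost. Perturb it so that $\tilde C_k\tilde B_j\neq0$ for a sensor $k$ of some DM $i\ne j$. Condition (5) would now require $n\le1$, so the perturbed team is nonclassical. By Theorem 3, an LTI policy is nevertheless exactly optimal for every sufficiently small perturbation.

### B. Example 2, A mean-field team with a stability threshold

Let
$$x^i_t=a\bar x_{t-1}+u^i_{t-1}+w^i_t,\qquad y^i_t=x^i_t,$$
with stage cost $\frac1N\sum_i\big((x^i_t)^2+(u^i_t)^2\big)$. Here $K_0=0$, $e^i=x^i-\lambda u^i$, $\Xi=2$ and $\Upsilon=1$. Assumption (A4) says that $|a|<1$.

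Suppose $|a|<1$. Then
$$R_1^0H_1^*=\lambda^{-1}(1-a\lambda^{-1})^{-2}(1-a\lambda)^{-1}.$$
By Theorem 4 and (15), for all large $N$ the policy $u^i=Q_Ne^i$ is exactly optimal, where
$$Q_N=-\frac a{2N(1-a^2)^2}\cdot\frac1{1-a\lambda}+O(N^{-2}).$$

Now suppose $a>1$. Every symmetric LTI policy has the form $u^i=Qe^i$ for a causal series $Q$. Its deviations alone cost $(1-\frac1N)(1+2\|Q\|_2^2)$, and its mean satisfies
$$(1-a\lambda-a\lambda^2Q)\,\bar e=\bar w .$$
Finite cost forces both $Q$ and $(1-a\lambda-a\lambda^2Q)^{-1}$ to lie in $\mathcal H^2$. So $1-a\lambda-a\lambda^2Q$ has no zero in the open unit disc, and it is positive on $[0,1)$. Fix $b\in(1/a,1)$. Since $|Q(b)|\le\|Q\|_2/\sqrt{1-b^2}$,
$$\|Q\|_2\ge\delta:=\frac{(ab-1)\sqrt{1-b^2}}{ab^2}>0 .$$
Thus every symmetric LTI policy costs at least $(1-\frac1N)(1+2\delta^2)$.

Compare the periodic policy with $u^i_t=-ax^i_t$ when $t$ is a multiple of $m\ge2$, and $u^i_t=0$ otherwise. It resets the mean to $\bar w$ once per period. Its cost is at most $1+2a^2/m+C_m/N$, with $C_m$ independent of $N$. For large $m$, and then large $N$, it beats every symmetric LTI policy. Hence (A4) cannot be dropped from Theorem 4(a).

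## VI. Conclusion

Average cost partially nested LQG teams of finite value have finite-dimensional optimal LTI policies. Exact linear optimality extends to nearby nonclassical teams, and to large mean-field teams with purely local information. In both cases a deviation has a quadratic cost that exceeds, by Theorem 1, what it can gain through signaling.

Some smallness condition is needed in Theorem 3, in view of [10]. We have not determined the largest admissible perturbation, the smallest admissible population, or the effect of large common noise. The optimal policies in Theorems 3–5 are not claimed to be finite dimensional.
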